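\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Res}{\mathrm{Res}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{A short proof of the high order expansions\\ for renewal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dombry and Rabehasaina expanded the renewal function of a light tailed distribution as a sum of residues at the roots of $g(z)=1$, where $g$ is the moment generating function. We give a short proof of their theorem, with the same hypotheses and the same remainder. In the non-lattice case it involves no smoothing, no deformation of a contour and no earlier renewal theorem. Cauchy's estimate and the Hausdorff--Young inequality put the exponentially weighted remainder in $L^p$ for arbitrarily large $p$, and monotonicity turns this into a pointwise bound. The same argument gives the expansion of the ruin probability in the compound Poisson model.
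\end{abstract}

\noindent\emph{MSC:} Primary 60K05; secondary 60K10, 40E05.\\
\emph{Keywords:} renewal function, Laplace transform, Hausdorff--Young inequality, ruin probability.

\section{Introduction}
Let $X_1,X_2,\ldots$ be independent non-negative random variables with the same law $F\neq\delta_0$. Put $S_0=0$ and $S_n=X_1+\cdots+X_n$. The renewal function is
\[
U(x):=\sum_{n\ge0}\PP(S_n\le x),\quad x\ge0.
\]
We suppose throughout that $R:=\sup\{r\ge0;\ \EE e^{rX_1}<\infty\}$ is positive, so that
\[
g(z):=\EE e^{zX_1}
\]
is holomorphic for $\Re(z)<R$. We write $\mu=\EE X_1$ and $\mu_2=\EE X_1^2$. The law $F$ is lattice if it is carried by the multiples of a positive number, which we then normalize to $1$. The object of study is the error in the two term renewal theorem,
\[
v(x):=\begin{cases}
U(x)-\dfrac x\mu-\dfrac{\mu_2+\mu}{2\mu^2}&\text{in the lattice case, }x\in\mathbb N,\\[2mm]
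U(x)-\dfrac x\mu-\dfrac{\mu_2}{2\mu^2}&\text{in the non-lattice case.}
\end{cases}
\]

Stone \cite{Stone} showed that $v$ decays exponentially when $F$ is strongly non-lattice. Dombry and Rabehasaina \cite{DR} refined this into an expansion indexed by the roots of $g(z)=1$. The difficulty lies in the non-lattice case, where the Laplace inversion integral for $U$ does not converge absolutely. They smooth the increments of $U$ with a Gaussian kernel, move the contour in Stone's Fourier representation, and estimate the new integral in four pieces. They then remove the smoothing and sum the increments, using the fact that $v(x)\to0$.

Other proofs of such expansions are known. Sgibnev \cite{Sgibnev} used Banach algebras, under a condition on the singular parts of the convolution powers. Iksanov, Kolesko and Meiners \cite{IKM} used Laplace inversion, under a condition of the form $\limsup_{\theta\to\infty}|g(r+i\theta)|<1$. The closest work is that of Kolesko, Meiners and Tomic \cite[Theorem 2.3]{KMT}, which covers the hypothesis of \cite{DR}, allows matrices of measures, and has a remainder $O(xe^{-rx})$. Their proof is the simplest earlier one that we know. It averages $U$ over a window of length $\varepsilon$ in place of the Gaussian, but the plan is the same: smooth, invert, move the contour, and return to $U$. In that plan both the residues and the remaining integral depend on the smoothing parameter and must be controlled as it tends to $0$.

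We work with $U$ itself. Once the expected expansion is subtracted, the remainder has a Laplace transform with no poles and of size $O(1/(1+|z|))$. On a vertical line this bound is not in $L^1$, but it is in every $L^q$ with $q>1$. This gives weighted $L^p$ bounds for the remainder with $p$ as large as we like, and these suffice because $U$ is monotone. The only analytic inputs are Cauchy's estimate on a disc and the Hausdorff--Young inequality for even exponents, whose one line proof is recalled below.

Each ingredient is classical. The weighted $L^p$ bound is of Paley--Wiener type, see Hille and Tamarkin \cite{HT}, and we obtain it by the moment argument used for analytic characteristic functions \cite[Chapter 7]{Lukacs}. For decay rates and $L^p$ bounds deduced from the continuation of a Laplace transform, see \cite{WW,BB,BBT}. The fact that a deviation of a monotone function persists on an interval is a standard Tauberian device, found for instance in \cite{Zagier}. Our contribution is to combine them, with $p$ large, so that smoothing becomes unnecessary. The lattice case is included for completeness. Its proof is the textbook expansion of a meromorphic generating function \cite[Theorem IV.10]{FS}, and generating functions are used for the same purpose in \cite{KMT}. We do not revisit the exact series expansions of \cite{DR}.

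Section \ref{sec:renewal} states the expansions and gives two examples. Section \ref{sec:ruin} concerns the ruin probability. Sections \ref{sec:proofs} and \ref{sec:proofs_ruin} contain the proofs.

\section{High order expansions for the renewal function}\label{sec:renewal}
\subsection{Main results}
By a root we mean a solution of $g(z)=1$. We write
\[
H_r:=\{z\in\mathbb C;\ \Re(z)\le r\}.
\]
In the lattice case $g$ has period $2i\pi$, and roots are counted modulo this period.

\begin{theorem}[{\cite[Theorem 1]{DR}}]\label{thm:lattice}
Suppose that $F$ is carried by $\mathbb N$ and let $R_0\in(0,R)$. There are finitely many roots $z_0=0,z_1,\ldots,z_N$ in $H_{R_0}$ with $-\pi<\Im(z)\le\pi$, and
\[
v(k)=\sum_{j=1}^N\Res\left(\frac{e^{-kz}}{(e^z-1)(1-g(z))};z_j\right)+o(e^{-R_0k})\quad\text{as }k\to\infty,\ k\in\mathbb N.
\]
When $g'(z_j)\ne0$, the $j$-th term equals $-e^{-kz_j}/((e^{z_j}-1)g'(z_j))$.
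\end{theorem}

In the non-lattice case, the hypothesis of \cite{DR} is
\begin{equation}\label{condA}
\limsup_{\theta\to\pm\infty}\ \sup_{0\le s\le r}\left|\frac1{1-g(s+i\theta)}\right|<\infty\quad\text{for every }r\in(0,R).
\end{equation}

\begin{theorem}[{\cite[Theorem 3]{DR}}]\label{thm:main}
Suppose that $F$ is non-lattice and satisfies \eqref{condA}, and let $R_0\in(0,R)$. There are finitely many roots $z_0=0,z_1,\ldots,z_N$ in $H_{R_0}$, and
\[
v(x)=\sum_{j=1}^N\Res\left(\frac{e^{-xz}}{z(1-g(z))};z_j\right)+o(e^{-R_0x})\quad\text{as }x\to\infty.
\]
When $g'(z_j)\ne0$, the $j$-th term equals $-e^{-xz_j}/(z_jg'(z_j))$.
\end{theorem}

In \cite{DR} the line $\Re(z)=R_0$ is assumed to carry no root. Here such roots are allowed and are included in the sum. Both proofs also cover the extension mentioned in \cite{DR}: if $g$ continues meromorphically to $\Re(z)<\bar R$, then $R$ may be replaced by $\bar R$ in the two theorems and in \eqref{condA}.

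\subsection{Examples}
\begin{example}
Let $F=(\delta_1+\delta_2)/2$. The only root besides $0$ is $z_1=\log2+i\pi$, and $v(k)=(-1/2)^k/9$ is exactly its term. So the roots $\log 2\pm i\pi$, which both lie in the closed fundamental domain used in \cite{DR}, must be counted as one.
\end{example}

\begin{example}
Let $X_1$ equal $1$ with probability $e^{-1}$, and be standard exponential otherwise. Then $R=1$ and $g(z)=e^{z-1}+(1-e^{-1})/(1-z)$. Condition \eqref{condA} holds because $|1-g(s+i\theta)|\ge1-e^{s-1}-1/|\theta|$ for $s<1$. The function $U$ jumps by $e^{-n}$ at each integer $n$, so no continuous function approximates it within $o(e^{-Rx})$. Hence Theorem \ref{thm:main} cannot be extended to $R_0=R$.
\end{example}

\section{Application to ruin theory}\label{sec:ruin}
An insurer starts with reserve $x\ge0$ and collects premiums at rate $c$. Claims arrive according to a Poisson process of intensity $\alpha>0$. Their sizes are independent copies of a variable $Z\ge0$, independent of the arrivals, with mean $m\in(0,c/\alpha)$. Let $\psi(x)$ be the probability that the reserve ever becomes negative. Suppose that $R_Z:=\sup\{r\ge0;\ \EE e^{rZ}<\infty\}$ is positive, and set
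\[
\Lambda(dy):=\frac\alpha c\,\PP(Z>y)\,dy,\qquad
\ell(z):=\int_0^\infty e^{zy}\Lambda(dy)=\frac\alpha c\,\frac{\EE e^{zZ}-1}{z}.
\]

\begin{theorem}\label{thm:ruin}
Let $R_0\in(0,R_Z)$. The Lundberg equation $\ell(\zeta)=1$ has finitely many solutions $\zeta$ in $H_{R_0}$ and, summing over them,
\[
\psi(x)=\sum_\zeta\Res\left(\frac{(\alpha m-c)e^{-xz}}{cz(1-\ell(z))};\zeta\right)+o(e^{-R_0x})\quad\text{as }x\to\infty.
\]
\end{theorem}

For $R_Z=\infty$ this is \cite[Theorem 10]{DR}, where the variable $z$ is translated by the Lundberg exponent.

\section{Proofs for Section \ref{sec:renewal}}\label{sec:proofs}
In both theorems, the formula for a simple root is the usual residue at a simple pole. At the origin we use
\begin{equation}\label{origin}
\frac1{1-g(z)}=-\frac1{\mu z}+\frac{\mu_2}{2\mu^2}+O(z).
\end{equation}

\subsection{Proof of Theorem \ref{thm:lattice}}
For $|s|<1$,
\[
K(s):=\sum_{k\ge0}U(k)s^k=\sum_{n\ge0}\frac{\EE s^{S_n}}{1-s}=\frac1{(1-s)(1-\EE s^{X_1})}.
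\]
The right hand side is meromorphic for $|s|<e^R$. It therefore has finitely many poles in $|s|\le e^{R_0}$, and these are the points $e^{z_j}$. Choose $r\in(R_0,R)$ such that there is no further pole in $|s|\le e^r$. By the residue theorem,
\[
U(k)+\sum_{j=0}^N\Res\left(\frac{K(s)}{s^{k+1}};e^{z_j}\right)=\frac1{2i\pi}\oint_{|s|=e^r}\frac{K(s)}{s^{k+1}}\,ds=O(e^{-rk}).
\]
Substituting $s=e^z$ in the residues gives
\[
U(k)=\sum_{j=0}^N\Res\left(\frac{e^{-kz}}{(e^z-1)(1-g(z))};z_j\right)+O(e^{-rk}).
\]
By \eqref{origin} and $1/(e^z-1)=1/z-1/2+O(z)$, the term $j=0$ is $k/\mu+(\mu_2+\mu)/(2\mu^2)$.\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:main}}
Let $f$ be bounded and integrable on $\mathbb R$, and put $\hat f(\theta)=\int e^{i\theta x}f(x)\,dx$. We use the Hausdorff--Young inequality
\begin{equation}\label{HY}
\|f\|_p\le\|\hat f\|_q,\qquad \frac1p+\frac1q=1,
\end{equation}
only for even integers $p=2k$. In that case it follows from Plancherel's identity and Young's convolution inequality:
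$\|f\|_p^k=\|f^k\|_2=(2\pi)^{1/2-k}\|\hat f^{*k}\|_2\le\|\hat f\|_q^k$.

The main argument applies to any monotone function, and we state it as a lemma.

\begin{lemma}\label{lem}
Let $0<R_0<r$. Let $A:[0,\infty)\to[0,\infty)$ be non-decreasing, and suppose that $\Phi(z):=-\int_0^\infty e^{zx}A(x)\,dx$ converges for $\Re(z)<0$ and continues meromorphically to a neighborhood of $H_r$. Suppose also that
\begin{itemize}
\item[(i)] $\Phi(z)=O(1/|z|)$ as $z\to\infty$ in $H_r$;
\item[(ii)] the only pole of $\Phi$ on the imaginary axis is $0$, and its order is at most $2$.
\end{itemize}
Then, summing over the poles $\zeta$ of $\Phi$ in $H_r$, which are finite in number by (i),
\[
A(x)=\sum_\zeta\Res\left(e^{-xz}\Phi(z);\zeta\right)+o(e^{-R_0x})\quad\text{as }x\to\infty.
\]
\end{lemma}

\begin{proof}
Let $P(x)$ denote the sum of residues and put $w=A-P$. Fix $\rho\in(R_0,r)$, and then an even integer $p$ so large that $\rho p/(p+1)>R_0$.

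\medskip\noindent
{\bf Step 1: the transform of $w$.} Let $Q$ be the sum of the principal parts of $\Phi$ at its poles in $H_r$. A term $a(z-\zeta)^{-d-1}$ of $Q$ contributes $a(-x)^de^{-\zeta x}/d!$ to $P(x)$. Since $\Re(\zeta)\ge0$,
\[
\int_0^\infty e^{zx}\,\frac{(-x)^de^{-\zeta x}}{d!}\,dx=-\frac1{(z-\zeta)^{d+1}},\quad\Re(z)<0.
\]
Hence $\int_0^\infty e^{zx}w(x)\,dx=W(z):=Q(z)-\Phi(z)$ for $\Re(z)<0$. The function $W$ has no pole in $H_r$, and both $Q$ and $\Phi$ are $O(1/|z|)$ at infinity. So, for some constant $C$,
\begin{equation}\label{Wbound}
|W(z)|\le\frac C{1+|z|},\quad z\in H_r.
\end{equation}

\medskip\noindent
{\bf Step 2: an $L^p$ bound.} As $A$ is monotone and $e^{-x/2}A(x)$ is integrable, $A$ is $O(e^{x/2})$, and so is $w$. Thus, for $n\ge0$, the function $f_n(x):=x^ne^{-x}w(x)1_{\{x\ge0\}}$ is bounded and integrable, and $\hat f_n(\theta)=W^{(n)}(-1+i\theta)$. The disc with center $-1+i\theta$ and radius $1+r$ lies in $H_r$, and its points satisfy $1+|\theta|\le(2+r)(1+|z|)$. Cauchy's estimate and \eqref{Wbound} give
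\[
|\hat f_n(\theta)|\le\frac{n!}{(1+r)^n}\,\frac{(2+r)C}{1+|\theta|}.
\]
The last factor is in $L^q$ because $q>1$. By \eqref{HY}, $\|f_n\|_p\le C'n!/(1+r)^n$ with $C'$ independent of $n$. Expanding $e^{(1+\rho)x}$ in its power series, we get
\begin{equation}\label{Lp}
\left(\int_0^\infty|e^{\rho y}w(y)|^p\,dy\right)^{1/p}\le\sum_{n\ge0}\frac{(1+\rho)^n}{n!}\|f_n\|_p\le C'\sum_{n\ge0}\left(\frac{1+\rho}{1+r}\right)^n<\infty.
\end{equation}

\medskip\noindent
{\bf Step 3: a pointwise bound.} The function $P$ is real, since $\Phi(\bar z)=\overline{\Phi(z)}$. By (ii), it is an affine function plus finitely many multiples of functions $x^de^{-\zeta x}$ with $\Re(\zeta)>0$. So $|P'|\le L$ on $[0,\infty)$ for some $L>0$, and $y\mapsto w(y)+Ly$ is non-decreasing.

Let $x\ge1$ and $h=\min\{1,|w(x)|/(2L)\}$. If $w(x)\ge0$, then $w\ge Lh$ on $[x,x+h]$. If $w(x)<0$, then $w\le-Lh$ on $[x-h,x]$. In both cases,
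\[
h\,(Lh)^p\,e^{p\rho(x-1)}\le\int_0^\infty|e^{\rho y}w(y)|^p\,dy.
\]
By \eqref{Lp}, $h=O(e^{-x\rho p/(p+1)})=o(e^{-R_0x})$. In particular $h<1$ for large $x$, and then $|w(x)|=2Lh=o(e^{-R_0x})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $r\in(R_0,R)$ and take $A=U$. For $\Re(z)<0$ we have $|g(z)|\le g(\Re(z))<1$, so Fubini's theorem gives
\begin{equation}\label{transform}
\Phi(z)=-\sum_{n\ge0}\EE\int_{S_n}^\infty e^{zx}\,dx=\sum_{n\ge0}\frac{g(z)^n}{z}=\frac1{z(1-g(z))}.
\end{equation}
Condition (ii) holds because $F$ is non-lattice and $g'(0)=\mu>0$. To check (i), observe that for $s\le0$,
\[
|g(i\theta)-g(s+i\theta)|\le\EE(1-e^{sX_1})=1-g(s)\le|1-g(s+i\theta)|.
\]
Thus $|1-g(s+i\theta)|$ is at least $|1-g(i\theta)|/2$ for $s\le0$, and at least $1-g(-1)>0$ for $s\le-1$. Together with \eqref{condA}, this shows that $1/(1-g)$ is bounded on $H_r$ outside a compact set, which is (i).

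Lemma \ref{lem} now applies. The poles of $\Phi$ are the roots, so $H_r$ contains finitely many roots. By \eqref{origin}, the root $0$ contributes $x/\mu+\mu_2/(2\mu^2)$. A root $\zeta$ with $\Re(\zeta)>R_0$ contributes a polynomial times $e^{-\zeta x}$, which is $o(e^{-R_0x})$. The remaining roots are $z_1,\ldots,z_N$.
\end{proof}

\section{Proofs for Section \ref{sec:ruin}}\label{sec:proofs_ruin}
\begin{proof}[Proof of Theorem \ref{thm:ruin}]
The Pollaczek--Khinchine formula \cite[Chapter IV]{AA} states that
\[
1-\psi(x)=\left(1-\frac{\alpha m}c\right)\sum_{n\ge0}\Lambda^{*n}([0,x]).
\]
Fix $r\in(R_0,R_Z)$ and take $A=1-\psi$, which is non-decreasing. The computation \eqref{transform} gives
\[
\Phi(z)=\frac{c-\alpha m}{cz(1-\ell(z))}.
\]
We have $\ell(z)=O(1/|z|)$ in $H_r$, and $|\ell(z)|\le\ell(0)=\alpha m/c<1$ for $\Re(z)\le0$. So (i) and (ii) hold, and Lemma \ref{lem} applies. The pole at $0$ contributes $1$. The other poles are the solutions of $\ell(\zeta)=1$, and those with $\Re(\zeta)>R_0$ contribute $o(e^{-R_0x})$.
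\end{proof}

\end{document}
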